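# A short proof that the finite-rank Lieb–Thirring constants are never optimal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frank, Gontier and Lewin proved that, for $\kappa>\max\{0,2-d/2\}$, every finite-rank Lieb–Thirring constant is attained and is strictly smaller than the full constant. We give a short, self-contained proof. We glue an optimiser to its mirror image by taking the pointwise maximum of the two potentials. An elementary lemma on convolutions then shows that some position of the mirror image gives a strict improvement. We need neither the decay rate of the eigenfunctions nor the asymptotics of the interaction.

## 1. The theorem and its history

Throughout, $d\ge1$ and

$$
\kappa>\max\{0,\,2-d/2\},\qquad r=\kappa+\frac d2,\qquad p=\frac r{r-1}. \tag{1}
$$

Thus $r>\max\{2,d/2\}$ and $1<p<2$. All functions are real-valued.

For $V\in L^r(\mathbb R^d)$, let $-E_1(V)\le -E_2(V)\le\cdots$ be the negative eigenvalues of $-\Delta-V$, counted with multiplicity. Set $E_j(V)=0$ if there are fewer than $j$ of them. Define

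$$
S_N(V)=\sum_{j=1}^N E_j(V)^\kappa,\qquad
L_N=\sup_{0\le V\in L^r,\ V\ne0}\frac{S_N(V)}{\int V^r},
$$

with $S_0=L_0=0$. Then $L_N$ is the finite-rank Lieb–Thirring constant, usually written $L^{(N)}_{\kappa,d}$. It is nondecreasing in $N$, and $L_{\kappa,d}=\sup_N L_N$ is the best constant in the Lieb–Thirring inequality [LT].

**Theorem.** *Assume (1). For every $N\ge1$:*

**(a)** *The supremum $L_N$ is attained.*

**(b)** *$L_N<L_{2N}$. In particular, $L_N<L_{\kappa,d}$.*

**Corollary.** *There is an infinite sequence $N_1=1<N_2=2<N_3<\cdots$ such that $L_{N_k-1}<L_{N_k}$. Every optimiser for $L_{N_k}$ has at least $N_k$ negative eigenvalues.*

*Proof.* The set $\{N:L_{N-1}<L_N\}$ contains $1$. By (b) it meets every interval $(N,2N]$, so it contains $2$ and is infinite. If an optimiser $V$ for $L_N$ has $E_N(V)=0$, then $S_N(V)=S_{N-1}(V)$, and hence $L_N=L_{N-1}$. ∎

### Previous results

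The main theorem of Frank, Gontier and Lewin [FGL1, Theorem 1] consists of (a), the Corollary, and the inequality $L_N<L_{\kappa,d}$, under (1) and the additional assumption $\kappa\ge1$. They also proved $L_1<L_2$ under (1) alone [FGL1, Theorem 2]. These results disproved part of the Lieb–Thirring conjecture.

Their proof of the main theorem passes to a dual problem for density matrices and applies concentration-compactness for operators. It then expands the energy of two distant copies of an optimiser, following Gontier, Lewin and Nazar [GLN]. This last step uses upper and lower bounds with the exact exponential rate of the last occupied eigenfunction.

The best result known is in [FGL2], where the same authors prove the Theorem in the whole range (1), together with compactness of maximising sequences. There, existence comes from a bubble decomposition, and (b) from a computation of the tunnelling correction. The recent fractional analogue of Chen and Yang [CY] likewise uses spectral splitting and precise asymptotics at infinity.

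### What is new

The statements above are known. The contribution is the proof, which treats the whole range (1) at once and uses no result from these papers. From [GLN, FGL1] we keep the idea that two distant copies of an optimiser attract when $p<2$, because the cost of making them orthogonal is quadratic in their overlap. There are three simplifications.

1. **The trial potential is a maximum.** We use $W=\max\{V,\widetilde V\}$, where $\widetilde V$ is a reflected copy of $V$. It is at least as deep as each copy, and $\int W^r$ is smaller than $2\int V^r$ by exactly $\int\min\{V,\widetilde V\}^r$. The gain is therefore given by an identity. The first-order errors cancel by parity.

2. **No sharp decay estimate is needed.** Lemma 1 shows that the gain beats the error for any function lying between two exponentials, however different their rates. The only lower bound we need is a crude one on the nonnegative ground state.

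3. **Existence follows from a single weak limit.** There is no duality, localisation of the kinetic energy, or bubble decomposition.

Compactness of maximising sequences also follows, in a few lines (Section 6).

### Standard facts

Besides the Hölder, Young and Minkowski inequalities, we use the following textbook facts [LL, RS].

Since $r>\max\{1,d/2\}$, the exponent $2p$ is Sobolev-subcritical. So $H^1(Q)$ embeds compactly in $L^{2p}(Q)$ for every cube $Q$, and

$$
\|u\|_{2p}^2\le\tfrac12\|\nabla u\|_2^2+C\|u\|_2^2\qquad(u\in H^1(\mathbb R^d)).
$$

For $V\in L^r$, the negative spectrum of $-\Delta-V$ is discrete. Write

$$
q_V(u,v)=\int(Vuv-\nabla u\cdot\nabla v).
$$

We use the min–max principle in the following form.

> **Rayleigh–Ritz.** Let $\nu_1\ge\dots\ge\nu_m$ be the eigenvalues of $q_V$ on an $m$-dimensional subspace of $H^1$, relative to the $L^2$ inner product. Then $E_j(V)\ge\nu_j$ for $j\le m$.

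If $\|V\|_r=\|u\|_2=1$, then

$$
q_V(u,u)\le\|u\|_{2p}^2-\|\nabla u\|_2^2\le C-\tfrac12\|\nabla u\|_2^2. \tag{2}
$$

The scaling $V\mapsto t^2V(t\,\cdot)$ multiplies both $S_N(V)$ and $\int V^r$ by $t^{2\kappa}$. We may therefore impose $\|V\|_r=1$ in the definition of $L_N$, and (2) gives $L_N<\infty$. A deep well has a negative eigenvalue, so $L_N>0$ for $N\ge1$. Finally, monotonicity in the potential gives $S_N(U)\le L_N\int|U|^r$ for $U\in L^r$ of either sign.

## 2. A lemma on convolutions

**Lemma 1.** *Let $1<p<2$, and let $f$ be a measurable function on $\mathbb R^d$ such that*

$$
c\,e^{-\beta|x|}\le f(x)\le C e^{-a|x|} \tag{3}
$$

*for some positive constants $a,\beta,c,C$. Put*

$$
I(y)=\int\min\{f(x),f(y-x)\}^{2p}\,dx .
$$

*Then*

$$
\limsup_{|y|\to\infty}\frac{I(y)}{(f*f)(y)^2}=\infty .
$$

The idea is that a bound $I\le C(f*f)^2$ would improve the decay rate of $f$ by a fixed factor, and could then be applied again indefinitely.

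*Proof.* Suppose that $I\le C(f*f)^2$ outside a ball. Call $b>0$ *good* if $g_b=e^{bx_1}f$ belongs to $L^{4/3}$. By (3), every $b<a$ is good and no $b\ge\beta$ is good.

Because $p<2$, we can fix $s>p$ and $\theta\in(\frac23,1)$ with $s\theta<\frac43$. Put $\lambda=\frac32\theta>1$. We obtain a contradiction by showing that $\lambda b$ is good whenever $b$ is.

Let $b$ be good and let $d\mu=e^{2bx_1}dx$. For every $t>0$, the substitution $y=x+z$ gives

$$
\begin{aligned}
t^{2p}\,\mu(\{f>t\})^2
&\le\iint\min\{f(x),f(z)\}^{2p}\,d\mu(x)\,d\mu(z)\\
&=\int I(y)\,e^{2by_1}\,dy\\
&\le C_b+C\|g_b*g_b\|_2^2 .
\end{aligned}
$$

Here $C_b$ accounts for the ball, on which $I\le\int f^{2p}$. The right side is finite by Young's inequality $\|g_b*g_b\|_2\le\|g_b\|_{4/3}^2$. Thus $\mu(\{f>t\})\le C_b'\,t^{-p}$. Since $f$ is bounded and $s>p$,

$$
\int f^s\,d\mu=s\int_0^{\|f\|_\infty}t^{s-1}\mu(\{f>t\})\,dt<\infty .
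$$

By Hölder's inequality,

$$
\int g_{\lambda b}^{4/3}
=\int\big(f^se^{2bx_1}\big)^\theta f^{\frac43-s\theta}
\le\Big(\int f^s\,d\mu\Big)^{\theta}\Big(\int f^{\frac{4/3-s\theta}{1-\theta}}\Big)^{1-\theta}.
$$

This is finite, because every positive power of $f$ is integrable. So $\lambda b$ is good. ∎

## 3. Existence: proof of (a)

Take $V_n\ge0$ with $\|V_n\|_r=1$ and $S_N(V_n)\to L_N$. We pass to subsequences freely. Assume that $E_j(V_n)\to e_j$ for $j\le N$, and let $e_1,\dots,e_m$ be the positive limits. Then

$$
\sum_{j=1}^m e_j^\kappa=L_N,\qquad 1\le m\le N.
$$

Let $u_{1,n},\dots,u_{m,n}$ be corresponding orthonormal eigenfunctions. By (2), they are bounded in $H^1$, and $\|u_{1,n}\|_{2p}^2\ge E_1(V_n)\to e_1>0$.

**A nonzero limit.** This step is the usual non-vanishing argument [Lie, Lio]. Summing the Sobolev inequality over the unit lattice cubes $Q$ gives

$$
\|u\|_{2p}^{2p}\le C\|u\|_{H^1}^2\,\sup_Q\|u\|_{L^{2p}(Q)}^{2p-2}.
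$$

After translating $V_n$, we may therefore assume that $\|u_{1,n}\|_{L^{2p}([0,1]^d)}\ge c>0$.

We may also assume that $V_n\rightharpoonup V\ge0$ in $L^r$, and that $u_{j,n}\to u_j$ weakly in $H^1$ and strongly in $L^{2p}_{\rm loc}$. Testing the eigenvalue equations against $C_c^\infty$ functions and passing to the limit gives

$$
(-\Delta-V)u_j=-e_ju_j. \tag{4}
$$

Since $u_1\ne0$, we have $V\ne0$. Put $\sigma=\int V^r\in(0,1]$.

By (4), $u_i\perp u_j$ whenever $e_i\ne e_j$. For each group of indices with the same value of $e_j$, choose an orthogonal matrix that diagonalises the Gram matrix of the $u_j$ in that group. Apply this fixed matrix both to these $u_j$ and to the corresponding $u_{j,n}$.

After this change, all the $u_j$ are mutually orthogonal, though some may vanish, and (4) still holds. The $u_{j,n}$ are still orthonormal, and they satisfy

$$
q_{V_n}(u_{i,n},u_{j,n})\to e_j\delta_{ij}. \tag{5}
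$$

**The limit is an optimiser.** Let $J=\{j\le m:u_j=0\}$ and $\ell=|J|$. The remaining $u_j$ are nonzero orthogonal eigenfunctions of $-\Delta-V$, so

$$
\sum_{j\notin J}e_j^\kappa\le S_{m-\ell}(V).
$$

For $j\in J$ we have $u_{j,n}\to0$ in $L^{2p}_{\rm loc}$. Hence, for $i,j\in J$ and any fixed $R$, (5) remains true with $V_n$ replaced by $V_n\mathbf 1_{|x|>R}$. Rayleigh–Ritz and weak lower semicontinuity of the $L^r$ norm give

$$
\sum_{j\in J}e_j^\kappa\le\liminf_{n\to\infty} S_\ell(V_n\mathbf 1_{|x|>R})\le L_\ell\Big(1-\int_{|x|\le R}V^r\Big).
$$

Let $R\to\infty$ and add the two estimates:

$$
L_N\le S_{m-\ell}(V)+(1-\sigma)L_\ell . \tag{6}
$$

The right side is at most $S_N(V)+(1-\sigma)L_N$. Thus $S_N(V)\ge\sigma L_N$, and $V$ is an optimiser. ∎

## 4. Two properties of an optimiser

Let $V$ be an optimiser for $L_N$. Let $E_1,\dots,E_m$ be the positive numbers among $E_1(V),\dots,E_N(V)$, and let $u_1,\dots,u_m$ be corresponding orthonormal eigenfunctions. We choose $u_1\ge0$, which is possible because $q_V(|u|,|u|)=q_V(u,u)$. Put

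$$
D=\operatorname{diag}(E_1,\dots,E_m),\qquad f=\Big(\sum_{j=1}^m u_j^2\Big)^{1/2}.
$$

The next two lemmas are the Euler–Lagrange equation (compare [FGL1, FGL2]) and a crude form of the classical exponential bounds on eigenfunctions (see [S]). We include their proofs.

Recall that, for every real $\alpha$, the map $X\mapsto X^\alpha$ is smooth on positive definite matrices, also at matrices with multiple eigenvalues. The derivative of $\operatorname{Tr}X^\alpha$ in the direction $P$ is $\alpha\operatorname{Tr}(X^{\alpha-1}P)$.

**Lemma 2.** *There are $c,C>0$ such that $cf^{2p}\le V^r\le Cf^{2p}$.*

*Proof.* Let $\varphi\in L^r$ and $P_{ij}=\int\varphi u_iu_j$. For small $|t|$, Rayleigh–Ritz on the span of the $u_j$ gives

$$
\operatorname{Tr}(D+tP)^\kappa\le S_N(V+t\varphi)\le L_N\int|V+t\varphi|^r .
$$

The two outer expressions are differentiable in $t$ and agree at $t=0$. So their derivatives agree there. Since $\varphi$ is arbitrary,

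$$
\kappa\sum_{j=1}^mE_j^{\kappa-1}u_j^2=rL_NV^{r-1}.
$$

Raise this identity to the power $p=r/(r-1)$. ∎

**Lemma 3.** *The function $f$ satisfies (3). In particular, $V$ is bounded.*

*Proof.* Let $u=u_j$ and $E=E_j$. Then $u=G*(Vu)$, where

$$
G(x)=\int_0^\infty(4\pi t)^{-d/2}e^{-Et-|x|^2/(4t)}\,dt
$$

is the kernel of $(-\Delta+E)^{-1}$. Fix $a>0$ with $2a^2<E$. Since $a|x|\le 2a^2t+|x|^2/(8t)$, Minkowski's inequality gives

$$
\|e^{a|\cdot|}G\|_k\le C\int_0^\infty t^{-\frac d2(1-\frac1k)}e^{-(E-2a^2)t}\,dt .
$$

As $\frac d2(1-\frac1p)=\frac d{2r}<1$, there is a $\delta_0>0$ such that this is finite for $\frac1k=\frac1p-\delta$ and all $0\le\delta\le\delta_0$.

*Upper bound.* Suppose that $u\in L^q$ with $2\le q<\infty$. The Hölder and Young inequalities, applied to $u=G*(Vu)$, give $u\in L^{q_1}$ with $1/q_1=\max\{0,1/q-\delta_0\}$. Starting from $q=2$, we reach $u\in L^\infty$ in finitely many steps.

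Let $w=\min\{e^{a|x|},M\}$ with $M\ge1$, and put $K=\|e^{a|\cdot|}G\|_p$. Since $w(x)\le e^{a|x-z|}w(z)$,

$$
\|wu\|_\infty\le K\|Vwu\|_r
\le Ke^{aR}\|V\|_r\|u\|_\infty+K\|V\mathbf 1_{|x|>R}\|_r\,\|wu\|_\infty .
$$

Choose $R$ so that $K\|V\mathbf 1_{|x|>R}\|_r\le\frac12$, absorb the last term, and let $M\to\infty$. This gives $|u|\le Ce^{-a|x|}$. Doing this for each $j$ proves the upper bound on $f$. By Lemma 2, $V$ is bounded.

*Lower bound.* Take $j=1$. Restricting the integral defining $G$ to $1+|x|\le t\le2+|x|$ shows that $G(x)\ge ce^{-\beta|x|}$ for some $c,\beta>0$. Hence

$$
f(x)\ge u_1(x)\ge ce^{-\beta|x|}\int e^{-\beta|z|}V(z)u_1(z)\,dz .
$$

The integral is positive, because $Vu_1\ge0$ and $G*(Vu_1)=u_1\ne0$. ∎

## 5. Gluing: proof of (b)

Keep the notation of Section 4. For $y\in\mathbb R^d$, write $\widetilde v(x)=v(y-x)$, and set

$$
W=\max\{V,\widetilde V\},\qquad \varepsilon=(f*f)(y).
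$$

By Lemma 3, $\varepsilon\to0$ as $|y|\to\infty$. Below, $|y|$ is large, and the constants $c,C>0$ do not depend on $y$.

**The gain.** We have $W^r+\min\{V,\widetilde V\}^r=V^r+\widetilde V^r$. By Lemma 2,

$$
\int W^r=2\int V^r-\int\min\{V,\widetilde V\}^r\le2\int V^r-c\,I(y). \tag{7}
$$

**The loss.** Define $m\times m$ matrices by

$$
A_{ij}=\langle u_i,\widetilde u_j\rangle,\qquad
B_{ij}=q_W(u_i,\widetilde u_j),\qquad
T_{ij}=q_W(u_i,u_j).
$$

They are symmetric, because $\widetilde W=W$. Since $W\ge V$, we have $T\ge D$ as matrices. The eigenvalue equation gives

$$
B_{ij}=E_iA_{ij}+\int(W-V)u_i\widetilde u_j .
$$

As $|u_j|\le f$ and $0\le W-V\le\|V\|_\infty$, it follows that $\|A\|+\|B\|\le C\varepsilon$.

Use the $2m$ trial functions $(u_j\pm\widetilde u_j)/\sqrt2$. The even ones are orthogonal to the odd ones, both in $L^2$ and for $q_W$. Within each family, the Gram matrix is $1\pm A>0$, and the matrix of $q_W$ is

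$$
T\pm B\ge D\pm B>0 .
$$

Rayleigh–Ritz and monotonicity of matrix eigenvalues therefore give

$$
S_{2N}(W)\ge\Phi(A,B)+\Phi(-A,-B),
$$

where

$$
\Phi(A,B)=\operatorname{Tr}\Big[\big((1+A)^{-1/2}(D+B)(1+A)^{-1/2}\big)^\kappa\Big].
$$

As a function of two symmetric matrices, $\Phi$ is smooth near $(0,0)$ and does not depend on $y$. Also $\Phi(0,0)=S_N(V)$. The linear terms of its Taylor expansion cancel in the sum $\Phi(A,B)+\Phi(-A,-B)$. Thus

$$
S_{2N}(W)\ge2S_N(V)-C\varepsilon^2. \tag{8}
$$

**Conclusion.** Since $S_N(V)=L_N\int V^r$, inequalities (7) and (8) give

$$
S_{2N}(W)-L_N\int W^r\ \ge\ cL_N\,I(y)-C\,(f*f)(y)^2
$$

for all large $|y|$. By Lemmas 1 and 3, the right side is positive for some such $y$. Hence $L_{2N}>L_N$. This completes the proof of the Theorem. ∎

## 6. A by-product: compactness

The same argument recovers the compactness statement of [FGL2]: *every maximising sequence $V_n\ge0$ for $L_N$ with $\|V_n\|_r=1$ has a subsequence that converges in $L^r$ after translations.*

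Indeed, in the notation of Section 3, (6) gives

$$
L_N\le\sigma L_{m-\ell}+(1-\sigma)L_\ell .
$$

If $\sigma<1$, this forces $L_{m-\ell}=L_\ell=L_N$. One of the two indices is at most $N/2$, which contradicts (b), or $L_0=0$ if that index is zero. So $\sigma=1$. Weak convergence together with convergence of the norms then gives $V_n\to V$ in $L^r$.
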